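\documentclass[letterpaper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{{\rm E}}
\newcommand{\N}{{\rm N}}
\newcommand{\X}{{\rm X}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Lattice Polarized K3 Surfaces and Siegel Modular Forms\\ over the Integers}
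\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Clingher and Doran inverted the period map for complex K3 surfaces polarized by ${\rm H}\oplus\E_8\oplus\E_7$ by means of Siegel modular forms. We extend their theorem in two ways. First, we prove it over $\Z$, as an exact identity, with a normal form valid over every local ring. For a genus-two Jacobian, Tate's quantities $b_2,b_4,b_6,b_8$ of the normal form are Igusa's invariants $J_2,J_4,J_6,J_8$. Second, we construct the underlying Shioda--Inose correspondence for abelian surfaces with a polarization of any degree, over any base scheme. No characteristic is excluded, not even $2$, $3$ or the divisors of the degree.
\end{abstract}

\section{Introduction}

Let $X$ be a K3 surface over an algebraically closed field. For $n\geq 1$, consider the lattice
$$\N_n=\E_8\oplus\E_8\oplus(2n),$$
where $\E_8$ is negative definite, and denote by $h$ a generator of the last summand. An {\it $\N_n$-polarization} of $X$ is a primitive embedding $j\colon\N_n\hookrightarrow\NS(X)$ under which $h$ is nef and the sixteen simple roots of $\E_8\oplus\E_8$ are effective. Any primitive embedding takes this form after a change of sign and reflections in $(-2)$-curves. The {\it contracted model} ${\rm Proj}\bigoplus_m H^0(X,mh)$ has only rational double points, among them two distinguished points $e_1,e_2$ of type $\E_8$. Together with $h,e_1,e_2$, it determines $(X,j)$.

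A {\it contracted $\N_n$-polarized K3 surface} over a scheme $S$ is a flat proper family of such models, with a line bundle $h$ and sections $e_1,e_2$. We rigidify $h$ along $e_1$, and isomorphisms are to preserve these data. We write $\omega$ for the direct image of the relative dualizing sheaf of a family of surfaces.

Over $\C$, work of Shioda and Morrison \cite{Sh1,Mo} attaches to $(X,j)$ an abelian surface $A$ with the same transcendental Hodge structure. It has a polarization $\lambda$ with $\lambda^2=2n$. For $n=1$ one has $\N_1\simeq{\rm H}\oplus\E_8\oplus\E_7$, and the main theorem of Clingher and Doran \cite{CD} makes the correspondence explicit: the K3 surface
\begin{equation}\label{cdform}
y^2=4x^3-3\alpha x-\beta+\frac{1}{2z}+\Big(\frac{\delta}{2}-\gamma x\Big)z
\end{equation}
corresponds to the principally polarized abelian surface at which
\begin{equation}\label{cdthm}
[\,\alpha,\beta,\gamma,\delta\,]=[\,\cE_4,\ \cE_6,\ 2^{12}3^5\cC_{10},\ 2^{12}3^6\cC_{12}\,]\quad\text{in }\PP(2,3,5,6).
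\end{equation}
Here $\cE_4,\cE_6$ are the genus-two Eisenstein series and $\cC_{10},\cC_{12}$ are Igusa's cusp forms $\chi_{10},\chi_{12}$. Being projective, (\ref{cdthm}) leaves a twist undetermined over a field that is not algebraically closed. It also loses its meaning modulo $2$ and $3$.

Our first result is that the correspondence exists over every base, for every $n$. A polarization is called {\it primitive} if it is indivisible on every geometric fiber. The dual of $(A,\lambda)$ is $(\widehat A,n\lambda^{-1})$.

\begin{theorem}\label{thmall}
To every primitively polarized abelian surface $(A,\lambda)$ with $\lambda^2=2n$, over any scheme $S$, one can attach a contracted $\N_n$-polarized K3 surface $\X(A)$ over $S$, an involution $\iota$ of $\X(A)$ exchanging $e_1$ and $e_2$, and an isomorphism $\omega_{\X(A)}\simeq\omega_A$. The construction is compatible with isomorphisms and base change. Over an algebraically closed field $k$ of characteristic $p\geq0$ it has the following properties, where $(X,j)$ is the minimal resolution of $\X(A)$.
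\begin{itemize}
\item[(a)] An algebraic cycle on $A\times X$ with rational coefficients induces, together with $j$, isometries
$$H^2(A)\oplus\E_8\oplus\E_8\ \simeq\ H^2(X),\qquad\lambda\mapsto h,$$
in integral Betti $(k=\C)$, $\ell$-adic $(\ell\ne p)$ and crystalline $(p>0)$ cohomology. They identify $\NS(A)\oplus\E_8\oplus\E_8$ with $\NS(X)$.
\item[(b)] Every $\N_n$-polarized K3 surface over $k$ arises in this way. One has $\X(A)\simeq\X(A')$ if and only if $(A',\lambda')$ is isomorphic to $(A,\lambda)$ or to its dual. The universal deformation rings of $(A,\lambda)$ and $(X,j)$ are isomorphic.
\item[(c)] The induced injection $H^2(\X(A),\Z_\ell)\to H^2(A,\Z_\ell)$ is Galois equivariant over any field of definition of $(A,\lambda)$. Its image is the orthogonal complement of the classes $r\in\NS(A)$ with $r^2=-2$ and $r\cdot\lambda=0$.
\item[(d)] The quotient $\X(A)/\iota$ is birational to $A/\{\pm1\}$.
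\end{itemize}
\end{theorem}

For $n=1$ we determine $\X(A)$ explicitly. The model to keep in mind is that of an elliptic curve with an invariant differential over a local ring. It has an equation $W=0$, where
$$W(x,y,z)=y^2+a_1xyz+a_3yz^3-x^3-a_2x^2z^2-a_4xz^4-a_6z^6 .$$
Following Tate \cite{Ta}, one sets
\begin{gather*}
b_2=a_1^2+4a_2,\qquad b_4=a_1a_3+2a_4,\qquad b_6=a_3^2+4a_6,\qquad 4b_8=b_2b_6-b_4^2,\\
c_4=b_2^2-24b_4,\qquad c_6=-b_2^3+36b_2b_4-216b_6 .
\end{gather*}
Then $c_4$ and $-c_6$ are the values of the normalized Eisenstein series of weights four and six.

The K3 normal form has two more parameters $c,d$, which are required to generate the unit ideal. It is the surface ${\rm Q}(W,c,d)\subset\PP(1,1,1,2,3)$ given, in coordinates $z,u,v,x,y$, by
\begin{equation}\label{nf}
uv=dz^2-cx,\qquad W(x,y,z)=(u+v)z^5 .
\end{equation}
It carries the residue form $\eta_{\rm Q}$, written $du\wedge dx/u(2y+a_1x+a_3)$ in the chart $z=1$. Siegel modular forms of weight $w$ are regarded, by the $q$-expansion principle, as sections of $\omega_A^{\otimes w}$ \cite{FC}. The forms $\cE_4,\cE_6,-4\cC_{10},12\cC_{12}$ are defined over $\Z$ \cite{Ig3}.

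\begin{theorem}\label{thmmain}
Let $A$ be a principally polarized abelian surface over any local ring, and let $\eta$ generate $\omega_A$. Then $(\X(A),\eta)$ is isomorphic to a normal form $({\rm Q}(W,c,d),\eta_{\rm Q})$ with
\begin{equation}\label{mainid}
(\,c_4,\ -c_6,\ c,\ 12d+b_2c\,)=(\,\cE_4,\ \cE_6,\ -4\cC_{10},\ 12\cC_{12}\,)(A,\eta).
\end{equation}
The involution $\iota$ is $(u,v,y)\mapsto(v,u,-y-a_1xz-a_3z^3)$.
\end{theorem}

By Theorem \ref{thmall}(b), every $\N_1$-polarized K3 surface over an algebraically closed field therefore has the form (\ref{nf}). In characteristics $2$ and $3$ the four quantities (\ref{mainid}) do not determine the surface. The next result gives the coefficients themselves.

\begin{theorem}\label{thmexpl}
The following hold over any ring.
\begin{itemize}
\item[(a)] Let $C$ be a smooth genus-two curve $y^2+g(x)y=f(x)$, with Igusa invariants $J_2,J_4,J_6,J_8,J_{10}$. Then
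$$\X({\rm Jac}\,C)\simeq{\rm Q}(W,J_{10},0),\qquad\text{where}\quad (b_2,b_4,b_6,b_8)=(J_2,J_4,J_6,J_8).$$
\item[(b)] Let $E',E''$ be elliptic curves in Weierstrass form, with discriminants $\Delta',\Delta''$. Then $\X(E'\times E'')\simeq{\rm Q}(W,0,\Delta'\Delta'')$, where
\begin{gather*}
b_2=b_2'b_2'',\qquad b_4=b_2'^{\,2}b_4''+b_2''^{\,2}b_4'-24b_4'b_4'',\\
b_6=2b_2'b_2''b_4'b_4''-b_6'c_6''-b_6''c_6'-216b_6'b_6''.
\end{gather*}
\end{itemize}
In both cases the $a_i$ are universal polynomials with integer coefficients, specified in Section \ref{secexpl}.
\end{theorem}

\noindent For $n>1$ we do not give equations for $\X(A)$.

Over $\C$, explicit formulas go back to Inose \cite{In} for products, and to Kumar \cite{Ku} and Clingher--Doran \cite{CD} for Jacobians. We use (\ref{cdthm}) as an input. Later work has mostly lowered the Picard rank, still over $\C$; see Clingher, Malmendier and Williams \cite{CMW}, and Sakai's conjectural formula for ${\rm H}\oplus\E_8$ \cite{Sa}. In positive characteristic, Shioda \cite{Sh2} treated products for $p\neq2,3$, and Liedtke \cite[\S2]{Li} treated non-supersingular surfaces of Picard rank at least $19$ for odd $p$. Matsumoto \cite{Ma1} studied the reduction of Shioda--Inose surfaces of product type. The reduction of Kummer surfaces at $2$ is the subject of \cite{LS,Ma2}.

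Our construction borrows from the theory of the integral Kuga--Satake map \cite{MP,KM,IIK} the idea of deducing \'etaleness from an integral comparison of de Rham cohomology. The comparison is supplied by the theorems of Bhatt--Morrow--Scholze \cite{BMS} and \v{C}esnavi\v{c}ius--Koshikawa \cite{CK}. The local analysis of moduli follows Ogus \cite{Og}. The auxiliary family $\cV$ below is, over $\C$, the one studied by Hashimoto and Ueda \cite{HU}.

\section{A Seven-Parameter Family}

In this section $k$ is an algebraically closed field of any characteristic. Give $t,x,y$ the weights $6,14,21$, and put $F_0=y^2-x^3-t^7$. Let $\cV$ be the affine space of polynomials
$$F=F_0+(\text{terms of weight less than }42).$$
These are the Weierstrass equations over $k[t]$ with $\deg a_i\le i$ for $i\le4$ and $a_6$ monic of degree seven. Let $G$ be the ten-dimensional group of substitutions that add to each variable a polynomial of lower weight. It acts on $\cV$.

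\begin{lem}\label{dichotomy}
For $F\in\cV(k)$, the affine surface $F=0$ has finitely many singular points. If one of them is not a rational double point, then it is the only singular point, and $F$ is $G$-equivalent to $W(x,y,t)-t^7$ for some $W$.
\end{lem}

\begin{proof}
At least two of $2y$, $3x^2$, $7t^6$ are non-zero. Up to sign, these two and $F_0$ are top-weight parts of elements of the ideal $(F,F_t,F_x,F_y)$, and their only common zero is the origin. Hence the singular locus is finite.

Suppose that a singular point is not a rational double point, and translate so that it lies over $t=0$. The equation is then not minimal: some substitution $x\mapsto x+r$, $y\mapsto y+sx+w$ over $k[[t]]$ makes each $a_i$ divisible by $t^i$. For non-zero discriminant this is the outcome of Tate's algorithm \cite{Ta}. In general, perturb the $a_i$ by high powers of $t$ to make the discriminant non-zero. This affects neither minimality nor, by finite determinacy, the isolated singularity.

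Substitutions with $t^2\mid r$, $t\mid s$, $t^3\mid w$ preserve the divisibilities. We may therefore truncate $r,s,w$ modulo $t^2,t,t^3$, which gives an element of $G$. The degree bounds now force $F=W(x,y,t)-t^7$. Where $t\ne0$ this surface is isomorphic to an open subset of $W(x,y,1)=t$, which is smooth. Over $t=0$ only the origin is singular.
\end{proof}

\begin{prop}
The surface ${\rm Q}={\rm Q}(W,c,d)$ is a contracted $\N_1$-polarized K3 surface, with $h=\cO(1)$, $e_1=[0,1,0,0,0]$ and $e_2=[0,0,1,0,0]$.
\end{prop}

\begin{proof}
We may work over $k$. The complete intersection ${\rm Q}$ avoids the singular points of the ambient space. It has trivial dualizing sheaf, $H^1(\cO)=0$ and $h^2=2$. It remains to examine the singularities.

On $z=0$ the Jacobian criterion leaves $e_1$, $e_2$ and, when $c=0$, the point $[0,0,0,1,1]$. The last is the ${\rm A}_1$ singularity $uv=dz^2$. At $e_1$ the equation is
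\begin{equation}\label{e8}
W(x,y,z)=z^5(1+dz^2-cx),
\end{equation}
which is of type $\E_8$ by Tate's algorithm. The same holds at $e_2$.

On $z=1$ the surface is $u(W-u)+cx-d=0$. At a point with $u=0$ one has $c\ne0$, and the $x$-derivative equals $c$. Where $u\ne0$, put $t=u$ and replace $x,y$ by $x/t^2,y/t^3$. The equation becomes
$$W(x,y,t)=t^7+dt^5-ct^3x .$$
This member of $\cV$ has a singular point of type $\E_7$ or $\E_8$ at the origin. By Lemma \ref{dichotomy}, all its singular points are rational double points.
\end{proof}

\subsection{Intrinsic Coordinates and Invariants}

For an $\N_1$-polarized K3 surface $X$, let $C_1,C_2$ be the curves at the trivalent vertices of the two $\E_8$ diagrams. Put $B_m(i,i')=H^0(X,mh-iC_1-i'C_2)$.

\begin{lem}\label{coords}
On the resolution of ${\rm Q}(W,c,d)$ one has
\begin{gather*}
B_1(1,1)=\langle z\rangle,\qquad B_1(0,10)=\langle u\rangle,\qquad B_1(10,0)=\langle v\rangle,\\
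B_2(10,10)=\langle x,z^2\rangle,\qquad B_3(15,15)=\langle y,xz,z^3\rangle .
\end{gather*}
The sextic in (\ref{nf}) is the only linear relation among its nine monomials.
\end{lem}

\begin{proof}
For the weights $6,10,15$ of $z,x,y$, the initial form of (\ref{e8}) is $y^2-x^3-z^5$. The weighted blow-up is crepant and has an irreducible exceptional curve. The maximal ideal vanishes to order six along this curve, so it is $C_1$. Thus $u,z,x,y$ have orders $0,6,10,15$ along $C_1$, and $v$ has order at least $10$.

For $m\le3$, the monomials not divisible by $uv$ form a basis of $H^0(mh)$. Those divisible by $u$ have distinct orders along $C_1$, forming the sets $\{0\}$, $\{0,6\}$, $\{0,6,10,12\}$ for $m=1,2,3$. The others have order at least $6$, $10$, $15$, respectively. Together with the symmetric statements for $C_2$, this gives the five spaces. The last assertion holds because a non-zero multiple of the quadric contains a monomial divisible by $uv$.
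\end{proof}

Write $I({\rm Q})=(c_4,-c_6,c,12d+b_2c)$. Let $\kappa\cdot I$ denote scaling with weights $(4,6,10,12)$. Multiplying $(u,v,x,y)$ by $(\kappa^6,\kappa^6,\kappa^2,\kappa^3)$ gives another normal form, with invariants $\kappa\cdot I({\rm Q})$ and two-form $\kappa^{-1}\eta_{\rm Q}$. We also note the automorphism
$$\epsilon\colon y\mapsto-y-a_1xz-a_3z^3,\qquad \epsilon^*\eta_{\rm Q}=-\eta_{\rm Q}.$$

\begin{lem}\label{invariants}
In characteristic zero, two pairs $({\rm Q},\eta_{\rm Q})$ are isomorphic if and only if they have the same $I({\rm Q})$. The isomorphism is then unique.
\end{lem}

\begin{proof}
By Lemma \ref{coords}, an isomorphism can be written so that it fixes $z$, scales $u$ and $v$, and sends $x\mapsto\xi x+rz^2$, $y\mapsto\zeta y+sxz+wz^3$. Uniqueness of the sextic relation shows that $u$ and $v$ are scaled by $\zeta^2=\xi^3$. Preserving the two-form means $\xi=\zeta$, so $\xi=\zeta=1$. Such a substitution preserves $c_4,c_6,c$ and sends $(b_2,d)$ to $(b_2+12r,d-cr)$, so it preserves $I$. Exactly one such substitution achieves $a_1=a_2=a_3=0$, and then $I$ determines all coefficients.
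\end{proof}

\section{Models over Discrete Valuation Rings}

Let $\cO$ be a complete discrete valuation ring with fraction field $K$ and residue field $k$. Smooth proper models of K3 surfaces are allowed to be algebraic spaces. By Artin \cite{Ar}, a flat family of surfaces with rational double points over $\cO$ has a simultaneous minimal resolution after a finite extension of $K$. The first two lemmas are variants of the theorem of Matsusaka and Mumford \cite{MM}.

\begin{lem}\label{valuation}
Let $\cY/\cO$ be a smooth proper family of K3 surfaces. Let $\cZ/\cO$ be a smooth scheme with geometrically irreducible fibers, and let $\eta_\cY,\eta_\cZ$ be nowhere vanishing relative two-forms. Suppose that a birational map $\cZ_K\dashrightarrow\cY_K$ pulls $\eta_\cY$ back to $\mu\eta_\cZ$, with $\mu\in K$. Then $\mu\in\cO$. If $\mu$ is a unit, the map is an isomorphism at the generic points of the special fibers. Otherwise $\cZ_k$ is ruled.
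\end{lem}

\begin{proof}
By properness, the map is defined at the generic point $\xi$ of $\cZ_k$. Its Jacobian there is $\mu$, so $\mu\in\cO$. If $\mu$ is a unit, the map is \'etale at $\xi$, and $\xi$ goes to the generic point of $\cY_k$. Whenever $\xi$ goes to that point, the two local rings are discrete valuation rings of one field, and one dominates the other. They coincide, and $\mu$ is a unit. In the remaining case the divisorial valuation at $\xi$ has a center of codimension at least two on the regular space $\cY$. It is reached by successively blowing up its centers, so its residue field is ruled \cite{Ab}.
\end{proof}

\begin{lem}\label{extension}
Let $B$ be a normal integral noetherian scheme. An isomorphism between the generic fibers of two contracted $\N_n$-polarized K3 surfaces over $B$ extends uniquely over $B$.
\end{lem}

\begin{proof}
The scheme of isomorphisms is affine of finite type over $B$. We check that it is proper. Over a complete discrete valuation ring, take simultaneous resolutions of both families and apply Lemma \ref{valuation} in both directions. A generic isomorphism is then an isomorphism in codimension one. It identifies the rings of sections of $h$, so it extends. The scheme of isomorphisms is thus finite over $B$, and a generic section extends by normality.
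\end{proof}

\begin{prop}\label{goodred}
Suppose that $K$ has characteristic zero and $k$ is finitely generated over $\F_p$. Let $X/K$ be a K3 surface such that $\NS(X_{\bar K})$ has rank at least $17$ and contains $\E_8$. If $H^2(X_{\bar K},\Q_\ell)$ is unramified and pure of weight two for some $\ell\ne p$, then $X$ has a smooth proper model after a finite extension of $K$.
\end{prop}

\noindent As usual, weights over $k$ are defined by spreading out and specializing to finite fields.

\begin{proof}
We extend $K$ freely. The complement of $\E_8$ in $\NS(X)$ is indefinite of rank at least nine, and its discriminant group has at most five generators. It therefore splits off ${\rm H}$ \cite[1.13.5]{Ni}. So $X$ has a jacobian elliptic fibration with a fiber of type ${\rm II}^*$. Placing that fiber at $t=\infty$ gives an equation $F\in\cV(K)$.

{\it Step 1: choice of the equation.} The stabilizer of $F_0$ in $G(\bar k)$ is trivial. Indeed, it fixes the singular point, hence fixes $t$. A substitution $x\mapsto x+r$, $y\mapsto y+sx+w$ preserving $F_0$ satisfies
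$$2s=2w=0,\qquad 3r=s^2,\qquad 3r^2=2sw,\qquad w^2=r^3,$$
so $r=s=w=0$.

Scaling the variables gives compatible $\mathbb{G}_m$-actions with positive weights on $\cV$ and $G$, with vertices $F_0$ and $1$. By cutting down dimensions one at a time, choose weighted homogeneous polynomials $P_1,\dots,P_{10}$ on $\cV_{\bar k}$ such that the equations $P_i(F_0\circ g)=0$ have only the solution $g=1$. Lift the $P_i$ to $\cO$. The same property holds over $\bar K$, since a non-trivial solution could be scaled to have non-trivial reduction. The polynomials $P_i(F_0\circ g)$ are the top-weight parts, in $g$, of the $P_i(F\circ g)$. The latter thus define a finite, hence surjective, map $G\to\mathbb{A}^{10}$. We may therefore assume $P_i(F)=0$ for all $i$.

Since $X$ is a K3 surface, $F\ne F_0$. Scale $F$ so that it is integral and its reduction $\bar F$ differs from $F_0$. As $P_i(\bar F)=0$, the polynomial $\bar F$ is not $G$-equivalent to $F_0$.

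Let $\cW\to\PP^1_\cO$ be the projective Weierstrass model defined by $F$. Both of its fibers over $\cO$ have an $\E_8$ point over $t=\infty$. If $\cW_{\bar k}$ has only rational double points, Artin's theorem finishes the proof. Otherwise, by Lemma \ref{dichotomy}, $\bar F$ is equivalent to $W(x,y,t)-t^7$. The cubic $E\colon W=0$ is not cuspidal, because $\bar F$ is not equivalent to $F_0$. We derive a contradiction.

{\it Step 2: the special fiber is not pure.} After spreading out we may count points over a finite field $\F_q$. Put $a_q=q+1-\#E(\F_q)$. The zero section has $q+1$ points, and the affine fibers over $t=0,\infty$ have $q$ points each. The remaining points correspond to pairs $(x,y)$ with $W(x,y,1)\ne0$, of which there are $q^2-q+a_q$. The total is
$$q^2+2q+1+a_q .$$
This holds over all finite extensions. By the trace formula, the Frobenius eigenvalues on $H^1(E)$ occur in $H^2(\cW_{\bar k},\Q_\ell)$. Since $E$ is smooth or nodal, there is at least one, and it has weight at most one.

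{\it Step 3: specialization is injective.} Let $\Lambda=\Z/\ell^m$. The special fiber is geometrically normal, so the nearby cycles satisfy $R^0\Psi\Lambda=\Lambda$. We claim that $R^1\Psi\Lambda=0$. Only the finitely many singular points of $\cW_{\bar k}$ need attention. The strict henselization $R$ of $\cW$ at such a point is a complete intersection of dimension three. By Abhyankar's lemma, a $\Lambda$-torsor on $R[1/p]$ becomes unramified at the generic point of the special fiber after extending $K$. The punctured spectrum of $R$ is regular along its special fiber, so the torsor extends to it by Zariski--Nagata purity. It is then trivial by Grothendieck's purity theorem for complete intersections \cite[X.3.4]{SGA2}. This proves the claim.

By the nearby cycle spectral sequence, $H^2(\cW_{\bar k},\Q_\ell)$ injects into $H^2(\cW_{\bar K},\Q_\ell)$. The latter injects into $H^2(X_{\bar K},\Q_\ell)$, because the exceptional fibers of the resolution are trees of rational curves. Step 2 now contradicts purity.
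\end{proof}

\section{Hodge Theory and Integral Moduli}

\subsection{The Two Moduli Stacks}

Let $\cA_n$ be the stack over $\Z$ of primitively polarized abelian surfaces with $\lambda^2=2n$. Let $\cM_n$ be the stack of smooth $\N_n$-polarized K3 surfaces. Both are Deligne--Mumford stacks locally of finite type; the second is representable and unramified over the stack of quasi-polarized K3 surfaces \cite{MP,KM}. For an abelian or K3 surface in characteristic $p$, the map $\NS/p\to H^2_\dR$ is injective \cite{De}, \cite[\S1]{Og}. For standard facts on K3 surfaces we refer to \cite{Hu}.

\begin{lem}\label{normal}
The stacks $\cA_n$ and $\cM_n$ are normal and flat over $\Z$, and their sheaves of differentials over $\Z$ are torsion-free.
\end{lem}

\begin{proof}
The deformation spaces of abelian and K3 surfaces are smooth, of relative dimensions $4$ and $20$. A divisor class imposes one equation, whose linear part is given by its class in $H^1(\Omega^1)$ \cite{De,Oo}. The sixteen roots have a unimodular Gram matrix and are orthogonal to $h$. So both stacks are formally defined by one equation in a smooth space of relative dimension four. They are smooth of relative dimension three, except where the de Rham class of $\lambda$, or of $h$, lies in ${\rm Fil}^2$.

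This exceptional locus does not meet characteristic zero. The class is non-zero, by primitivity, and horizontal. Hence ${\rm Fil}^2$ is horizontal along any smooth subvariety of the locus. Since
\begin{equation}\label{ks}
H^1(T)\longrightarrow{\rm Hom}\big(H^0(\Omega^2),H^1(\Omega^1)\big)
\end{equation}
is bijective, the Kodaira--Spencer map of such a subvariety vanishes. The locus therefore consists of isolated points. In particular the equation is not divisible by $p$. The stacks are thus flat hypersurfaces, smooth outside codimension four, and the assertions follow.
\end{proof}

The homomorphism $n\lambda^{-1}$ exists in characteristic zero, so by normality duality is an involution of $\cA_n$.

\subsection{The Correspondence in Characteristic Zero}\label{char0}

A {\it matching} of complex points $(A,\lambda)$ and $(X,j)$ is a Hodge isometry
$$\theta\colon H^2(A,\Z)\oplus\E_8\oplus\E_8\longrightarrow H^2(X,\Z)$$
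that sends $\lambda$ to $h$ and agrees with $j$ on $\E_8\oplus\E_8$. By surjectivity of the two period maps, every $A$ and every $X$ occurs in a matching. We use three further known facts.

\begin{itemize}
\item[(T1)] Two matchings of the same $A$, of Picard rank one, differ by a unique isomorphism of K3 surfaces. This is the Torelli theorem.
\item[(T2)] A Hodge isometry $H^2(A,\Z)\to H^2(A',\Z)$ that preserves the polarizations comes from an isomorphism if its determinant is $1$. Determinants are taken in bases induced by oriented bases of $H^1$. Duality provides such an isometry of determinant $-1$ between $A$ and $\widehat A$ \cite{Sh1}. Hence the abelian surfaces matched with a given $X$ are one polarized surface and its dual.
\item[(T3)] The exchange of the two copies of $\E_8$ is induced by a symplectic involution $\iota$ of $X$. The resolution $Y$ of $X/\iota$ has $\E_8\subset\NS(Y)$, and push-forward identifies the transcendental lattices $T(X)(2)$ and $T(Y)$ \cite[5.7]{Mo}. Likewise $T(A)(2)\simeq T({\rm Km}\,A)$. The isometry $T({\rm Km}\,A)\simeq T(Y)$ given by $\theta$ extends to $H^2$ \cite[1.14.4]{Ni}, so up to sign it comes from an isomorphism ${\rm Km}\,A\simeq Y$ (compare \cite[6.3]{Mo}). Consequently $\theta$ is induced by an algebraic cycle, and the pull-backs to $A$ and $X$ of a two-form on $Y$ correspond under $\pm\theta$.
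\end{itemize}

Fix a prime $\ell\nmid2n$. Let $U\to\cA_n[1/\ell]$ be the fine moduli scheme with full level $\ell$ structure. The bundle $\omega_A$ is ample on $U$ \cite[Ch.~IX]{MB}. Let $V\to\cM_n[1/\ell]$ be an \'etale surjection, where $V$ is a disjoint union of integral affine schemes of finite type.

Consider the triples formed by a point of $V(\C)$, a point of $U(\C)$ and a matching between them. The universal cover of each component of $U(\C)$ is a component of the common period domain. So the triples form a finite surjective covering space of $V(\C)$, that is, a finite \'etale cover $V'_\C\to V_\C$. The projection $\pi\colon V'_\C\to U_\C$ is algebraic by Borel's theorem \cite{Bo}. It is surjective, and it is \'etale by local Torelli.

These objects descend to $\Q$. Since $\theta$ is algebraic, its conjugate by $\sigma\in{\rm Aut}(\C)$ is a rational Hodge isometry. The conjugate is integral, as one sees in \'etale cohomology. Thus ${\rm Aut}(\C)$ acts on the triples. For $m\ge3$, consider the finite \'etale cover of $(V\times U)_\Q$ that parametrizes isomorphisms
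$$H^2(A,\mu_m)\oplus(\E_8\oplus\E_8)/m\simeq H^2(X,\mu_m).$$
The map from $V'_\C$ to its complexification is finite and unramified. It is also injective, since two matchings of the same pair differ by an isometry of finite order. Hence it is a closed immersion with reduced, ${\rm Aut}(\C)$-stable image. This gives a model $V'_\Q$, independent of $m$, over which $\pi$ and the \'etale realizations of $\theta$ are defined. The de Rham realization $\theta_\dR$ is algebraic by regularity of the Gauss--Manin connection. It is induced by a cycle at each point, so it is ${\rm Aut}(\C)$-invariant and is also defined over $V'_\Q$.

\subsection{Extension to All Primes}

We use the following theorem \cite{BMS}, \cite[\S1.2 and \S8]{CK}. Let $\cO$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field. For a smooth proper formal $\cO$-scheme with torsion-free de Rham cohomology, the lattices $H^i_\dR$ and $H^i_{\rm crys}$ are determined functorially by the Galois representation $H^i(-,\Z_p)$ of the geometric generic fiber, compatibly with the rational comparison isomorphisms.

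\begin{lem}\label{lattices}
Let $\cO$ be as above. Suppose that the surfaces $A$ and $X$ of a point of $V'_\Q(K)$ have smooth proper models. Then $\theta$ identifies the integral de Rham cohomology of the models, and the integral crystalline cohomology of the special fibers, after adding $\E_8\oplus\E_8$ to that of $A$. Moreover, $\lambda$ specializes to a primitive class if and only if $h$ does.
\end{lem}

\begin{proof}
The formal completions of both models are formal schemes with torsion-free cohomology. Being algebraic, $\theta$ commutes with the comparison isomorphisms. By functoriality it maps each lattice into the corresponding one. An isometric map between unimodular lattices of equal rank is bijective. Neither class becomes divisible by a prime other than $p$, as \'etale cohomology shows. Divisibility by $p$ is detected in the de Rham cohomology of the special fibers, where the two classes correspond.
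\end{proof}

\begin{prop}\label{etale}
The cover $V'_\Q\to V_\Q$ extends to a finite \'etale cover $V'\to V$. The map $\pi$ extends to an \'etale surjection $V'\to U$, and $\theta_\dR$ extends to an isomorphism of filtered bundles on $V'$.
\end{prop}

\begin{proof}
{\it Step 1: the cover extends.} Embed the function field $L$ of a component of $V$ in $\C$, and let $X$ be the resulting surface. Suppose that $\sigma\in{\rm Aut}(\C/L)$ acts trivially on $H^2(X,\Z_\ell)$. It fixes $h$, so it also acts trivially on $\Z_\ell(1)$. Take a triple $(X,A,\theta)$, and let $s\colon H^1(A,\Z_\ell)\to H^1(A^\sigma,\Z_\ell)$ be transport by $\sigma$. The Hodge isometry $(\theta^\sigma)^{-1}\theta$ has $\ell$-adic completion $\wedge^2s$, so it has determinant $1$. By (T2) it comes from an isomorphism, which acts on $H^1$ as $\pm s$. After a change of sign, this isomorphism respects the level structures. Hence $\sigma$ fixes the triple.

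The Galois action on the generic fiber of $V'_\Q\to V_\Q$ thus factors through the action on $H^2(X,\Z_\ell)$, and so through $\pi_1(V)$. Since $V$ is normal, this gives $V'$.

{\it Step 2: $\pi$ and $\theta_\dR$ extend.} Call a point {\it integral} if it has values in the ring of integers $\cO$ of a finite extension of some $\Q_p$. By flatness, every closed point of $V'$ lifts to an integral point. A function $\varphi$ on $V'_\Q$ with integral values at all integral points is regular on $V'$. Otherwise, by normality, $1/\varphi$ would be regular and vanishing at some closed point, and a lift of that point gives a contradiction.

At an integral point of $V'$, the representation $H^2(A,\Z_\ell)$ is unramified. Inertia therefore acts on $H^1(A,\Z_\ell)$ through $\pm1$, and trivially because of the level structure. So $A$ has good reduction. By Lemma \ref{lattices} it defines a point of $U(\cO)$, and $\theta_\dR$ identifies the lattices $\omega_A$ and $\omega_X$.

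Choose an immersion $U\subset\PP^N$ by sections of a power of $\omega_A$. Through $\pi$ and $\theta_\dR$ they give sections of a power of $\omega_X$ on $V'_\Q$. At each integral point these are integral and generate. They therefore extend to $V'$ without common zeros, and define a morphism to the closure of $U$. Every closed point maps into $U$, so this is the required extension of $\pi$. The same criterion, applied to matrix entries, extends $\theta_\dR$ and its inverse. By Lemma \ref{normal}, the extension respects filtrations and connections.

{\it Step 3: $\pi$ is \'etale.} Along a tangent vector killed by $\pi$, the line ${\rm Fil}^2H^2_\dR(A)$ is horizontal. So is ${\rm Fil}^2H^2_\dR(X)$. By (\ref{ks}) the first-order deformation of $X$ is trivial, and the vector is zero. Hence $\pi$ is unramified. Each component of $V'$ dominates a component of the normal scheme $U$, so $\pi$ is \'etale.

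{\it Step 4: $\pi$ is surjective.} Lift a closed point of $U$ to an integral point $A/\cO$. After extending $K$, the surface $A_K$ is matched with some $X/K$. Its cohomology $H^2(A,\Q_\ell)\oplus\Q_\ell(-1)^{16}$ is unramified and pure. By Proposition \ref{goodred} we may assume that $X$ has a smooth proper model, with geometric special fiber $X_0$.

We must arrange that $h$ is nef on $X_0$. Let $D$ be ample on $X$. The root hyperplanes are locally finite in the positive cone. So for large $M$, every root $r\in\NS(X_0)$ with $r\cdot h<0$ satisfies $r\cdot(Mh+D)<0$. By \cite[\S4]{LM}, finitely many flops make the ample class $Mh+D$ nef on the special fiber. Flops change the specialization map by reflections, so the property of $M$ persists. Hence $h$ is nef on the new special fiber. It is primitive by Lemma \ref{lattices}, and the sixteen roots remain effective.

We have obtained an integral point of $\cM_n$. After extending $K$ it lifts to $V$. The matching lifts it to $V'$, since $V'\to V$ is finite. Its image under $\pi$ is the given point.
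\end{proof}

\subsection{Construction of $\X(A)$}

From now on, $V'$ denotes the disjoint union of the schemes obtained for two different primes $\ell$. We have \'etale surjections
\begin{equation}\label{roof}
\cA_n\ \longleftarrow\ V'\ \longrightarrow\ \cM_n .
\end{equation}
On every fiber $H^1(X,mh)=0$, so the contracted models form a flat family over $V'$. At the generic points of $V'$, the involution of (T3) is rational over the function field, by uniqueness. It extends by Lemma \ref{extension}, applied with the order of $e_1,e_2$ reversed on the target.

The scheme $V''=V'\times_{\cA_n}V'$ is normal and flat over $\Z$. At each of its generic points, two K3 surfaces are matched with one abelian surface of Picard rank one. By (T1) there is a unique isomorphism between them compatible with the matchings. It is rational over the function field, and by Lemma \ref{extension} it extends to the contracted models over $V''$. The cocycle condition holds generically, hence everywhere. So does compatibility with $\iota$ and with the isomorphism $\omega_X\simeq\omega_A$ given by $\theta_\dR$. Since $h$ is ample, the family descends to $\cA_n$. Its pull-backs are the surfaces $\X(A)$.

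\begin{proof}[Proof of Theorem \ref{thmall}(a)--(c)]
(a) In characteristic zero this is Section \ref{char0}. For $p>0$, lift a point of $V'(k)$ to a finite extension of the Witt ring, and specialize the cycle inducing $\theta$. It gives the $\ell$-adic isometries and, by Lemma \ref{lattices}, the crystalline one. The transposed cycle induces the inverse, so the rational N\'eron--Severi groups correspond. The integral groups are saturated in $\ell$-adic and crystalline cohomology, so they correspond too.

(b) Surjectivity and the statement on deformation rings follow from (\ref{roof}). Suppose $\X(A)\simeq\X(A')$, and choose points of $V'(k)$ over $A$ and $A'$. Their images in $\cM_n(k)$ are isomorphic. If $p=0$, apply (T2). If $p>0$, lift this image to a finite extension of the Witt ring. By \'etaleness, both points of $V'$ lift over it. The two generic abelian surfaces are matched with one K3 surface, so by (T2) they are geometrically isomorphic or dual. The isomorphism extends to the abelian schemes and specializes. Conversely, $\X(\widehat A)\simeq\X(A)$ at the geometric generic points of $V'$, by (T1) and (T2). Lemma \ref{extension} extends this over a finite normal cover of $V'$.

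(c) For any prime $\ell$, the $\ell$-adic realization of $\theta$ extends to an isomorphism of lisse sheaves on the normal scheme $V'[1/\ell]$. Pull-back to the resolution, followed by $\theta^{-1}$, gives a morphism from the sheaf with stalks $H^2(\X(A),\Z_\ell)$ to the lisse sheaf with stalks $H^2(A,\Z_\ell)$. A morphism to a lisse sheaf is determined by its generic stalks. Hence its two pull-backs to $V''[1/\ell]$ agree, and it descends to $\cA_n[1/\ell]$. This proves equivariance. Finally, $H^2(\X(A),\Z_\ell)$ is the orthogonal complement in $H^2(X,\Z_\ell)$ of the exceptional curves. These span the lattice generated by the roots orthogonal to $h$. By (a), it is generated by $\E_8\oplus\E_8$ and the classes $r$ of the statement.
\end{proof}

\section{The Two-Isogeny in Arbitrary Characteristic}

\begin{proof}[Proof of Theorem \ref{thmall}(d)]
In characteristic zero this is (T3). Let $p>0$, and choose a point of $V'(k)$ over $A$. By flatness it is the specialization of an $\cO$-point, where $\cO$ is a complete discrete valuation ring of mixed characteristic whose residue field is a finitely generated subfield of $k$. After extending $K$, the generic fibers of $\X(A)/\iota$ and $A/\{\pm1\}$ are birational to the K3 surface $Y$ of (T3).

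The Picard rank of $Y$ is at least $17$, and $\E_8\subset\NS(Y)$. The transcendental part of $H^2(Y,\Q_\ell)$ is that of $A$. After a further extension, Proposition \ref{goodred} gives a smooth proper model $\cY$. (For Kummer surfaces this is also known from \cite{LS,Ma2}.)

Both $\iota$ and $-1$ act non-trivially on the special fibers; for $\iota$ this is because it exchanges $e_1$ and $e_2$. Let $\cZ_1$ and $\cZ_2$ be the quotients of the open subsets of $\X(A)$ and $A$ that are smooth over $\cO$ and free of fixed points. They are smooth over $\cO$. Their special fibers are dense open subsets of the two surfaces we wish to compare.

A generator of $\omega_{\X(A)}\simeq\omega_A$ descends to nowhere vanishing forms $\eta_1,\eta_2$ on $\cZ_1,\cZ_2$. By (T3), a generator of $\omega_\cY$ pulls back to $\mu\eta_1$ and $\pm\mu\eta_2$, with the {\it same} $\mu$. Apply Lemma \ref{valuation}. If $\mu$ is a unit, both special fibers are birational to that of $\cY$.

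Otherwise both are ruled. Neither dominates a curve of positive genus. For $\X(A)/\iota$ this holds because a K3 surface does not. For $A/\{\pm1\}$ it holds because a map from $A$ to a Jacobian that is invariant under $-1$ is constant. So both surfaces are rational, and again they are birational.
\end{proof}

\begin{rem}
By Katsura \cite{Ka}, the rational case occurs exactly when $p=2$ and $A$ is supersingular. If $\NS(X)$ contains $\E_8\oplus\E_8$, its complement contains a primitive class of positive square, so $X$ is $\N_n$-polarized for some $n$. Theorem \ref{thmall} thus extends Morrison's theorem to all characteristics: every such $X$ is birationally a double cover of some $A/\{\pm1\}$, with $H^2(X)\simeq H^2(A)\oplus\E_8\oplus\E_8$.
\end{rem}

\section{Explicit Formulas: Proof of Theorems \ref{thmmain} and \ref{thmexpl}}\label{secexpl}

Let $n=1$, and write $S(A,\eta)$ for the right side of (\ref{mainid}).

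\subsection{The Identity up to a Constant}

In (\ref{cdform}), replace $y$ by $2y$ and put $u=1/(8z)$, $v=(\delta-2\gamma x)z/8$. The result is an affine chart of (\ref{nf}) with
$$b_2=0,\qquad(c_4,c_6,c,d)=(36\alpha,\ 216\beta,\ \gamma/32,\ \delta/64).$$
After scaling by a square root of $-1/6$, identity (\ref{cdthm}) says that, over $\C$, a normal form ${\rm Q}'$ with $I({\rm Q}')=S(A,\eta)$ has the transcendental Hodge lattice of $A$. In Picard rank $17$ the discriminant group has order two, so this isometry extends to a matching.

On an \'etale chart of $\cA_{1,\Q}$ with a generator $\eta$, take the normal form ${\rm Q}'$ with $a_1=a_2=a_3=0$ and these invariants. It is defined everywhere, since $\cC_{10}$ and $\cC_{12}$ have no common zero. By (T1) there is an isomorphism $\phi\colon\X(A)\to{\rm Q}'$ at the geometric generic point. Write $\phi^*\eta_{{\rm Q}'}=\kappa\eta$. The only Hodge isometries of the generic transcendental lattice are $\pm1$. Hence $\kappa^2$ is independent of $\phi$. It is also independent of $\eta$, so it is a rational function on $\cA_{1,\Q}$.

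By Lemma \ref{extension}, $\phi$ extends over a finite normal cover of the chart, so $\kappa^2$ is a unit. By Koecher's principle it is constant. Thus in characteristic zero every $(\X(A),\eta)$ is geometrically a normal form, and
\begin{equation}\label{kappa}
I(\X(A),\eta)=\kappa\cdot S(A,\eta),\qquad\kappa^2\in\Q^* .
\end{equation}
The constant is determined by integrality.

\begin{lem}\label{rigid}
Let $B={\rm Spec}\,\Z[t_1,\dots,t_r,1/D]$, where $D$ is non-zero modulo every prime. Let $(A,\eta)$ and a normal form ${\rm Q}$ be given over $B$, with $a_1\not\equiv0\bmod2$. If $I(\X(A),\eta)=\nu\cdot I({\rm Q})$ at the generic point, with $\nu^2\in\Q^*$, then $\nu^2=1$ and $(\X(A),\eta)\simeq({\rm Q},\eta_{\rm Q})$ over $B$.
\end{lem}

\begin{proof}
By Lemma \ref{invariants}, there is a unique isomorphism $\phi$ of geometric generic fibers with $\phi^*\eta_{\rm Q}=\nu\eta$. It is therefore defined over $\Q(B)(\nu)$. By Lemma \ref{extension} it extends over $B\otimes\cO_{\Q(\nu)}$. Both two-forms are generators, so $\nu$ is a unit at every prime, and $\nu^2=\pm1$. If $\nu^2=-1$, the conjugate of $\phi$ is $\epsilon\circ\phi$, by uniqueness. But conjugation on $\Z[i]$ is trivial modulo $1+i$, whereas $\epsilon$ is non-trivial modulo $2$. This is a contradiction.
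\end{proof}

\subsection{Products of Elliptic Curves}

Let $B={\rm Spec}\,\Z[a_i',a_i'',1/\Delta'\Delta'']$. Let $A=E'\times E''$, and let $\eta$ be the product of the invariant differentials. The restrictions of Igusa's forms to the diagonal give
$$S(A,\eta)=(c_4'c_4'',\ c_6'c_6'',\ 0,\ 12\Delta'\Delta'').$$
Define $b_2,b_4,b_6$ as in Theorem \ref{thmexpl}(b). Expansion gives
$$b_2^2-24b_4=c_4'c_4'',\qquad b_2^3-36b_2b_4+216b_6=c_6'c_6''.$$
Put $a_1=a_1'a_1''$ and $a_3=a_3'a_1''^{\,3}+a_3''a_1'^{\,3}$. Using $c_6'\equiv-a_1'^{\,6}$ and $c_6''\equiv-a_1''^{\,6}$ modulo $4$, one finds
\begin{equation}\label{cong}
b_2\equiv a_1^2\bmod4,\qquad b_4\equiv a_1a_3\bmod2,\qquad b_6\equiv a_3^2\bmod4 .
\end{equation}
Therefore
\begin{equation}\label{ai}
a_2=(b_2-a_1^2)/4,\qquad a_4=(b_4-a_1a_3)/2,\qquad a_6=(b_6-a_3^2)/4
\end{equation}
have integer coefficients. The resulting normal form ${\rm Q}(W,0,\Delta'\Delta'')$ has invariants $S(A,\eta)$. Lemma \ref{rigid} proves Theorem \ref{thmexpl}(b). It also gives $\kappa^2=1$ in (\ref{kappa}), so (\ref{mainid}) holds in characteristic zero.

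\subsection{Genus-Two Jacobians}

Let $f=\sum_{i\le6}f_ix^i$ and $g=\sum_{i\le3}g_ix^i$ have indeterminate coefficients. Let $I_2,I_4,I_6,I_{10}$ be the Igusa--Clebsch invariants of $g^2+4f=\sum s_ix^i$. Thus $I_{10}$ is the discriminant and
$$I_2=6s_3^2-16s_2s_4+40s_1s_5-240s_0s_6 .$$
Igusa's invariants \cite{Ig1}
\begin{gather*}
J_2=I_2/8,\qquad J_4=(4J_2^2-I_4)/96,\qquad J_6=(8J_2^3-160J_2J_4-I_6)/576,\\
J_8=(J_2J_6-J_4^2)/4,\qquad J_{10}=I_{10}/2^{12}
\end{gather*}
lie in $\Z[f_i,g_i]$. The curve is smooth exactly over $B={\rm Spec}\,\Z[f_i,g_i,1/J_{10}]$.

Put $a_1=g_0g_3+g_1g_2$. The formula for $I_2$ gives
$$J_2\equiv3a_1^2+2g_1^2g_2^2+2g_0^2g_3^2\equiv a_1^2\bmod4 .$$
Integrality of $J_8$ then gives $J_4^2\equiv a_1^2J_6\bmod4$. By unique factorization in $\F_2[f_i,g_i]$, the polynomial $a_1$ divides $J_4$ modulo $2$. Let $a_3$ be an integral lift of the quotient. Then $a_1^2(J_6-a_3^2)\equiv0\bmod4$, and $a_1$ is not a zero divisor modulo $4$. So (\ref{cong}) holds with $b_i=J_i$, and (\ref{ai}) defines $W$ over $\Z[f_i,g_i]$. Automatically $b_8=J_8$. For ${\rm Q}={\rm Q}(W,J_{10},0)$ one computes
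$$I({\rm Q})=\big(\,2^{-2}I_4,\ \ 2^{-3}(I_2I_4-3I_6),\ \ 2^{-12}I_{10},\ \ 2^{-15}I_2I_{10}\,\big).$$

Let $A={\rm Jac}\,C$, and let $\eta$ be the exterior product of the differentials $dx/(2y+g)$ and $x\,dx/(2y+g)$. By Igusa's formulas \cite{Ig2}, recalled in \cite[\S3]{CD}, the quadruples $I({\rm Q})$ and $S(A,\eta)$ define the same weighted projective point. So $S(A,\eta)=\nu\cdot I({\rm Q})$ with $\nu^2\in\Q(B)$. The function $\nu^{10}=-4\cC_{10}/J_{10}$ is a unit on $B_\Q$, hence a constant times a power of the irreducible polynomial $J_{10}$. It is invariant under $(f,g)\mapsto(t^2f,tg)$, so it is constant. Thus $\nu^2\in\Q^*$, and Lemma \ref{rigid} proves Theorem \ref{thmexpl}(a).

\subsection{Arbitrary Families}

Over an algebraically closed field, a principally polarized abelian surface is a Jacobian or a product. By Theorem \ref{thmexpl}, every geometric fiber of the family over $V'$ therefore has a normal form. The five spaces of Lemma \ref{coords} have constant dimension. By Grauert's theorem they form subbundles of the direct images of the powers of $h$, compatibly with base change. The descent isomorphism on $V''$ preserves them generically, hence everywhere. So they descend to $\cA_1$.

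Let $P\to\cA_1$ parametrize a generator $\eta$ together with sections $z,u,v,x,y$ that give bases as in Lemma \ref{coords}. It is smooth over $\cA_1$, hence reduced and flat over $\Z$. Every pair $(A,\eta)$ over a local ring lifts to $P$.

On $P$ we have $uv\in B_2(10,10)$, so $uv=dz^2-cx$ for some functions $c,d$. The eight monomials
$$xyz,\quad yz^3,\quad x^3,\quad x^2z^2,\quad xz^4,\quad z^6,\quad uz^5,\quad vz^5$$
are independent on every geometric fiber, and there their span contains $y^2$. Since $P$ is reduced, $y^2$ is a combination of them over $P$. The coefficients of $x^3$, $uz^5$ and $vz^5$ are units, as one sees on the fibers. Rescaling $x,y,u,v$ makes them equal to $1$.

We obtain a morphism $\X(A)\to{\rm Q}(W,c,d)$. It is an isomorphism on the fibers, hence an isomorphism. A final scaling makes $\eta_{\rm Q}$ equal to $\eta$. Identity (\ref{mainid}) holds on $P_\Q$, and therefore on $P$.

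Both $\iota$ and the map $(u,v,y)\mapsto(v,u,-y-a_1xz-a_3z^3)$ exchange $e_1,e_2$ and preserve $h$ and $\eta$. By Lemma \ref{invariants} they agree on $P_\Q$, and therefore on $P$. Theorem \ref{thmmain} follows. \qed

\begin{rem}
For $C\colon y^2+y=x^5$ over $\Z[1/5]$ one has $J_2=J_4=J_6=0$ and $J_{10}=5^5$. So $\X({\rm Jac}\,C)$ is
$$y^2=x^3+(u+v)z^5,\qquad uv=-5^5x .$$
Over $\F_3$ it has $10$ points, and $e_1,e_2$ are its only singularities. This agrees with Theorem \ref{thmall}(c), since the Frobenius polynomial of $C$ is $T^4+9$ and the trace on $H^2({\rm Jac}\,C)$ is zero. The surface with the opposite sign of $c$, which (\ref{cdthm}) does not distinguish from it, has $16$ points.
\end{rem}

\end{document}
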